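\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\forces}{\Vdash}
\newcommand{\lbv}{[\![}
\newcommand{\rbv}{]\!]}
\newcommand{\bV}{{\bf V}}
\newcommand{\BA}{{\bf BA}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\UM}{{\mathbb U}{\mathbb M}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
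\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\QT}{\bbQ^{\cT}}
\newcommand{\Qsc}{\bbQ^{\rm sc}}
\newcommand{\Qth}{\bbQ^{\rm th}}

\begin{document}

\title{New Borel sweetness, and the quotients that stay sweet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Borel iterably sweet forcing notion which gets no generic
object from Shelah's forcing for the Baire property, nor from any finite
support iteration of the Hechler and Universal Meager forcings. The same
holds for the forcing with scattered trees. This answers two problems of
Ros{\l}anowski and Shelah. We also prove, without definability assumptions,
that their theorem on topologically sweet quotients characterizes Cohen
forcing.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite[\S 7]{Sh} introduced {\em sweetness\/} in order to build,
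without an inaccessible cardinal, a model in which all projective sets have
the Baire property. His forcing is obtained by repeated amalgamation and
composition with the Universal Meager forcing $\UM$; the Hechler forcing
$\bbD$ may be used as well (see \cite{JuRo}). Stern \cite{St} worked with the
weaker {\em topological sweetness}. Ros{\l}anowski and Shelah \cite{RS04}
defined {\em iterably sweet\/} forcing notions, which can serve as further
iterands. They then found in \cite{RS07} that many of their examples get
generic objects already from a short iteration of the classical forcings.

Our starting point is the two main results of their paper \cite{RS}. First,
by a counting argument, every ccc forcing with a small enough continuum misses
the generic object of some iterably sweet forcing
\cite[Theorems 3.9, 3.14]{RS}. In particular, Shelah's forcing does. The
argument gives no definable example, and \cite[Problem 3.15]{RS} asks for a
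Souslin one, even one missed only by finite compositions of $\UM$. A related
question, \cite[Problem 2.10]{RS}, is whether a finite support (FS) iteration
of $\bbD$ can add a generic for the forcing $\Qsc$ with scattered trees. This
was excluded for $\bbD$, and for $\bbD$ followed by a Cohen real, assuming
${\mathfrak b}>\aleph_1$. Second, quotients of topologically sweet forcings
over Cohen forcing are topologically sweet, while quotients over random
forcing need not be \cite[Theorem 4.7, Corollary 4.10]{RS}.

In the present paper we sharpen both results. In the second section we define
a $G_\delta$ family of {\em thin\/} trees, which gives a Borel iterably sweet
forcing $\Qth$. In the third section we isolate a property of forcing notions
which is preserved by all the operations in Shelah's construction. With it we
show, in ZFC, that neither Shelah's forcing nor any FS iteration of $\bbD$ and
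$\UM$ adds a generic for $\Qth$ or for $\Qsc$ (Theorem \ref{main1}). This
settles both problems. Some restriction on the ambient forcing is needed here:
a single sweet forcing adds generics for all the examples given by $G_\delta$
families of binary trees (Proposition \ref{universal}).

In the last section we determine the exact range of the quotient theorem. For
a topologically sweet $\bbQ$, all quotients of topologically sweet forcings
over $\bbQ$ are topologically sweet, up to equivalence, if and only if the
completion of $\bbQ$ has a countable dense subset (Theorem \ref{main2}). So
among atomless forcings only Cohen forcing has this property.

\subsection{Notation}
Results of \cite{RS} are numbered as in its arXiv version.
\begin{enumerate}
\item As we often work in Boolean algebras, {\em $q\le p$ means that $q$ is
stronger than $p$} (unlike in \cite{RS}). Every forcing has a unique weakest
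condition. If a definition does not provide one, we adjoin it as an isolated
point and do not mention it again. Names carry a dot, and $\Gamma$ names the
generic filter.
\item $\BA(\bbP)$ is the Boolean completion of $\bbP$, and forcings with
isomorphic completions are {\em equivalent}. We write
$\BB^+=\BB\setminus\{0\}$ and $\BB\rest b=\{a\in\BB:a\le b\}$.
\item A {\em tree\/} is a nonempty finitely branching subtree of
$\omega^{<\omega}$ without maximal nodes. Its set of branches is $[T]$. For
$x\in\omega^\omega$ we put $T_x=\{x\rest n:n<\omega\}$. A subset of
$\omega^\omega$ is {\em bounded\/} if it is bounded pointwise.
\item Subsets of $\omega$ are identified with points of $2^\omega$. An {\em
isometry\/} of $2^\omega$ is a map induced by an automorphism of the tree
$2^{<\omega}$. The isometries form a compact metrizable group. Subtrees of
$2^{<\omega}$, and the nonempty closed sets they code, carry the compact
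topology of agreement on finite levels.
\end{enumerate}

\subsection{Background on sweetness}

\begin{definition}[Stern \cite{St}]
\label{topsweet}
A forcing notion $\bbP$ is {\em topologically sweet\/} if it has a second
countable topology such that the weakest condition is isolated and the
following holds. If $p_n\to p$, $q\le p$ and $W$ is a neighbourhood of $q$,
then some $r\in W$ satisfies $r\le q$, and $r\le p_n$ for infinitely many $n$.
\end{definition}

\begin{definition}[{\cite[Definitions 2.2, 2.3]{RS}}]
\label{sw}
For a family $\cT$ of trees, $\QT$ is the set $\omega\times\cT$ ordered by
\[(N',T')\le(N,T)\iff N'\ge N,\quad T'\supseteq T,\quad
T'\cap\omega^N=T\cap\omega^N.\]
The family $\cT$ is {\em sw--closed\/} if it is closed under subtrees and
finite unions, and $\bigcup_{n\le\omega}T_n\in\cT$ whenever all $T_n$,
$n\le\omega$, are in $\cT$ and $T_n\cap\omega^n=T_\omega\cap\omega^n$ for
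$n<\omega$.
\end{definition}

We use sweetness and iterable sweetness only through the next result, so we do
not repeat their definitions.

\begin{proposition}[{\cite[Proposition 2.4]{RS}}]
\label{swsweet}
If $\cT$ is sw--closed, then $\QT$ is sweet (hence topologically sweet) and
iterably sweet.
\end{proposition}

If $T_n\cap\omega^n=T_\omega\cap\omega^n$ for all $n$, then
$\bigcup_{n\le\omega}T_n$ is a tree, and a node outside $T_\omega$ lies in
only finitely many $T_n$. Therefore
\begin{equation}
\label{branches}
\Big[\bigcup_{n\le\omega}T_n\Big]=\bigcup_{n\le\omega}[T_n].
\end{equation}
So every $\sigma$--ideal of compact sets gives an sw--closed family. The
nowhere dense closed subsets of $2^\omega$ give the forcing $\UM$, and the
countable ones give $\Qsc$. Conditions of $\bbD$ are pairs
$(N,g)\in\omega\times\omega^\omega$, with $(N',g')\le(N,g)$ if $N'\ge N$,
$g'\ge g$ and $g'\rest N=g\rest N$.

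If $\bbQ$ is a complete subforcing of $\BA(\bbP)$, then the quotient
$(\bbP:\bbQ)$ is the $\bbQ$--name for the set of those $p\in\bbP$ which are
compatible with every member of $\Gamma$.

\begin{theorem}[{\cite[Theorem 4.7]{RS}}]
\label{overcohen}
If $\bbP$ is topologically sweet and the Cohen forcing $\bbC$ is a complete
subforcing of $\BA(\bbP)$, then $\bbC$ forces that $(\bbP:\bbC)$ is
topologically sweet.
\end{theorem}

The {\em amalgamation\/} of $\BB_0$ and $\BB_1$ over a common complete
subalgebra consists of the pairs $(b_0,b_1)$ whose projections to that
subalgebra are compatible. It is ordered coordinatewise. Both algebras embed
completely into its completion, and $(b_0,b_1)$ is the meet of the images of
$b_0$ and $b_1$ (see \cite{JuRo}).

\section{Ladders and thin trees}
In this section we define the Borel example. It is modelled on the $G_\delta$
$\sigma$--ideals of M\'atrai \cite{Ma} and Solecki \cite{So} (see also Moore
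and Solecki \cite{MS}). The basic positive sets of Solecki's ideal require a
point to follow one of two patterns on each of a sequence of disjoint blocks.
We allow any finite number of alternatives, we let the blocks overlap, and we
impose a summability condition. This gives the closure under intersections
needed for amalgamation.

\begin{definition}
\begin{enumerate}
\item A {\em ladder\/} of length $r\ge1$ is a sequence
$\rho=\langle m_0<\dots<m_r\rangle$ of natural numbers, and we write
$r(\rho)=r$. Its {\em steps\/} are the intervals $[m_i,m_{i+1})$, $i<r$. A set
$x\subseteq\omega$ {\em climbs\/} $\rho$ if it meets every step.
\item A set $A$ of ladders is {\em summable\/} if
$w(A)=\sum_{\rho\in A}1/r(\rho)$ is finite. For such $A$ and $n<\omega$ let
\[K(A,n)=\{x\subseteq\omega\setminus n: x\mbox{ climbs no ladder from }A\}.\]
\item A closed set $K\subseteq2^\omega$ is {\em thin\/} if it includes no set
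$\pi[K(A,n)]$ with $\pi$ an isometry, $A$ summable and $n<\omega$.
\item $\cT^{\rm th}$ is the family of trees $T\subseteq2^{<\omega}$ with $[T]$
thin, and $\Qth=\bbQ^{\cT^{\rm th}}$.
\end{enumerate}
\end{definition}

The set $K(A,n)$ is closed and contains all subsets of its members, so its
finite members are dense in it. A set lying above the first step of a ladder
does not climb that ladder. Hence
\begin{equation}
\label{modfin}
\mbox{if $B\setminus A$ is finite, then $K(A,n')\subseteq K(B,n)$ for all
large $n'$.}
\end{equation}
Let $\cR_n$ be the family of closed sets which include some $\pi[K(A,n)]$ with
$w(A)\le1/2$. By \eqref{modfin}, the closed sets which are not thin are
exactly the members of $\bigcup_n\cR_n$.

\begin{proposition}
\label{thin}
\begin{enumerate}
\item The thin sets form a $\sigma$--ideal of closed sets. It contains all
singletons and is invariant under isometries.
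\item The closure of $\cR_n$ contains no thin set.
\item The family $\cT^{\rm th}$ is sw--closed and $G_\delta$. The forcing
$\Qth$ is iterably sweet, and its set of conditions, order and incompatibility
relation are Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad A summable $A$ has only finitely many ladders of length $1$, so
$\{j\}\in K(A,n)$ for all large $j$. Thus singletons are thin. By the Baire
category theorem, it remains to show that every nonempty relatively open
$O\subseteq K(A,n)$ includes an isometric image of some $K(A',n')$.

Choose $l$ and $u\subseteq l$ such that $u\in K(A,n)$ and $O$ contains every
$x\in K(A,n)$ with $x\cap l=u$. For $\rho\in A$ with $r(\rho)>2l$, let $\rho'$
be $\rho$ without its first $l$ steps. The set $A'$ of these ladders is
summable, and their steps are disjoint from $l$. Only finitely many ladders in
$A$ have length at most $2l$. Take $n'\ge n+l$ above all their steps, and let
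$x\in K(A',n')$. Then $u\cup x$ climbs no short ladder of $A$, because $u$
does not. It climbs no long $\rho\in A$, because $x$ does not climb $\rho'$.
So the isometry $x\mapsto x\mathbin{\triangle}u$ maps $K(A',n')$ into $O$.
\medskip

\noindent(2)\quad Suppose that $K_j\to K$ and $K_j\supseteq\pi_j[K(A_j,n)]$,
where $w(A_j)\le1/2$. All ladders in $A_j$ have length at least $2$. Let
$\rho^-$ be $\rho$ without its last step, and let
$A_j^-=\{\rho^-:\rho\in A_j\}$. Then $w(A_j^-)\le1$. Passing to a subsequence,
we may assume that $\pi_j\to\pi$ and that $A_j^-$ converges pointwise to a set
$A$ of ladders. Then $w(A)\le1$.

Let $u\in K(A,n)$ be finite. If $u$ climbs $\rho\in A_j$, then $u$ climbs
$\rho^-$, and all entries of $\rho^-$ are at most $\max u$. There are only
finitely many ladders which are climbed by $u$ and have such entries. None of
them is in $A$, so none is in $A_j^-$ for large $j$. Hence $u\in K(A_j,n)$ for
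large $j$, and $\pi(u)=\lim_j\pi_j(u)\in K$. It follows that
$\pi[K(A,n)]\subseteq K$.
\medskip

\noindent(3)\quad By (1) and \eqref{branches} the family is sw--closed, so
\ref{swsweet} applies. By (2) its complement is $\bigcup_n\overline{\cR_n}$.
Finally, $(N,T)$ and $(N',T')$ are compatible exactly when
$(\max(N,N'),T\cup T')$ extends both.
\end{proof}

\begin{lemma}
\label{cover}
If an extension of $\bV$ contains a $\bV$--generic filter for $\Qth$ or for
$\Qsc$, then in that extension $2^\omega\cap\bV$ is covered by countably many
thin sets.
\end{lemma}

\begin{proof}
Let $T^*$ be the union of the trees in the filter. In either forcing, every
condition $(N,T)$ has $[T]$ thin. By \ref{thin}(2), for each $n$ there is
$N'\ge N$ such that no tree agreeing with $T$ at level $N'$ codes a member of
$\cR_n$. This statement is $\Pi^1_1$, hence absolute. By genericity, $[T^*]$
is thin.

Given $x\in2^\omega\cap\bV$ and $(N,T)$, we may add to $T$ a branch which
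passes through $T\cap2^N$ and agrees with $x$ from $N$ on. So the translates
of $[T^*]$ by finite sets cover $2^\omega\cap\bV$.
\end{proof}

\section{What the old forcings cannot add}
In this section we show that Shelah's operations never produce a cover as in
\ref{cover}. Let $E\subseteq2^\omega$ be the set of finite subsets of
$\omega$. Unqualified continuity on $E$ refers to the topology inherited from
$2^\omega$. We also need a finer topology.

\begin{definition}
For $u\in E$, a summable $A$ and $n<\omega$, let
\[W(u,A,n)=\{u\cup v:v\in E\cap K(A,n)\}.\]
A set $Z\subseteq E$ is {\em $\tau$--open\/} if for every $u\in Z$ it includes
some $W(u,A,n)$.
\end{definition}

Since $K(A,n)\cap K(A',n')=K(A\cup A',\max(n,n'))$, this defines a topology.
Taking $A=\emptyset$ shows that it refines the usual one. Being $\tau$--open is
a $\Sigma^1_1$ property, so it is absolute.

\begin{lemma}
\label{locbdd}
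If $g:E\to\omega^\omega$ is $\tau$--continuous and $u_0\in E$, then $g$ is
bounded on some $W(u_0,A',0)$.
\end{lemma}

\begin{proof}
For each $u\in E$ and $k<\omega$, the function $g(\cdot)(k)$ is constant on a
set $W(u,A_{u,k},n)$. There is a summable $A$ which includes each $A_{u,k}$
modulo a finite set: take the union of sufficiently small tails. By
\eqref{modfin} there are numbers $n(u,k)$ such that $g(\cdot)(k)$ is constant
on $W(u,A,n(u,k))$.

For each $k$ choose a ladder $\rho_k=\langle m^k_i:i\le2^k\rangle$ such that
$u_0\subseteq m^k_0$ and
\[m^k_{i+1}\ge n(u,k)\quad\mbox{for all }u\subseteq m^k_i.\]
The set $A'=A\cup\{\rho_k:k<\omega\}$ is summable. Let $v\in E\cap K(A',0)$
and fix $k$. Then $v$ misses some step $[m^k_i,m^k_{i+1})$. Put
$u=(u_0\cup v)\cap m^k_i$. As $v\setminus m^k_{i+1}\in K(A,n(u,k))$, we get
$g(u_0\cup v)(k)=g(u)(k)$. For fixed $k$ there are only finitely many
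possibilities for $u$.
\end{proof}

\begin{definition}
A forcing notion $\bbP$ is {\em mild\/} if there is
$f:\bbP\to\omega^\omega$ with the following property. Whenever
$\langle p_u:u\in E\rangle\subseteq\bbP$ and $u\mapsto f(p_u)$ is continuous,
\[\forces_\bbP\mbox{`` $\{u\in E:p_u\in\Gamma\}$ is $\tau$--open ''.}\]
\end{definition}

Countable forcings are mild: take $f$ one-to-one with discrete range. Since
$(\omega^\omega)^\omega$ is homeomorphic to $\omega^\omega$, we may let a
witness $f$ take sequences of reals and integers as values.

\begin{proposition}
\label{mildbasic}
\begin{enumerate}
\item Every mild forcing is ccc.
\item $\bbP$ is mild if and only if $\BA(\bbP)^+$ is mild. In that case there
is a witness defined on all of $\BA(\bbP)$ which works also for families
taking the value $0$. We then call the algebra mild.
\item Suppose that $\BB_i$, $i<\omega$, are mild complete subalgebras of a
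complete algebra $\BB$, and that the nonzero finite meets of elements of
$\bigcup_i\BB_i$ are dense in $\BB$. Then $\BB$ is mild. In particular,
mildness is preserved by amalgamations and by unions of countable chains of
complete subforcings.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad An uncountable antichain would contain distinct $q,q_0,q_1,\dots$ with
$f(q_n)\to f(q)$. Let $p_\emptyset=q$, and let $p_u=q_{\min u}$ for
$u\neq\emptyset$. Then $u\mapsto f(p_u)$ is continuous, but $q$ forces
$\{u:p_u\in\Gamma\}=\{\emptyset\}$. This set is not $\tau$--open.
\medskip

\noindent(2)\quad A witness for the algebra restricts to a witness for $\bbP$.
Conversely, let $f$ be a witness for $\bbP$. By (1), each nonzero $b$ is a
join $\bigvee_np_n(b)$ of conditions. Choose the conditions $p_n(0)$
arbitrarily. Let $f'(b)$ record whether $b=0$, together with all $f(p_n(b))$.
If $u\mapsto f'(b_u)$ is continuous, then
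\[\{u:b_u\in\Gamma\}=\{u:b_u\ne0\}\cap\bigcup_n\{u:p_n(b_u)\in\Gamma\}\]
is forced to be $\tau$--open.
\medskip

\noindent(3)\quad Write each member of the dense set as
$p=\bigwedge_{i<n(p)}p^i$ with $p^i\in\BB_i$, and put $p^i=1$ for
$i\ge n(p)$. Let $f(p)$ record $n(p)$ and all $f_i(p^i)$, where $f_i$ is a
witness for $\BB_i$. If $u\mapsto f(p_u)$ is continuous, then $n(p_u)$ is
locally constant. So $\{u:p_u\in\Gamma\}$ is locally a finite intersection of
$\tau$--open sets. Now use (2).
\end{proof}

To handle compositions we use a variant of Solecki's property $(*)$ of ideals
of compact sets \cite{So}.

\begin{definition}
A forcing notion $\bbQ$, with conditions coded by elements of
$\omega^\omega$, is {\em controlled\/} if the following holds. Given a
countable $C\subseteq\bbQ$, $p\in C$ and $q\le p$, there are a neighbourhood
$O$ of $p$ in $\omega^\omega$ and a continuous $h:C\to\omega^\omega$ such that
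$Y\cup\{q\}$ has a common extension whenever $Y\subseteq C\cap O$ and $h[Y]$
is bounded.
\end{definition}

\begin{proposition}
\label{compose}
\begin{enumerate}
\item $\bbD$ and $\UM$ are controlled.
\item If $\bbP$ is mild and forces that $\dot\bbQ$ is controlled, then
$\bbP*\dot\bbQ$ is mild.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad For $\bbD$, let $O$ require $N=N^p$ and $g\rest N^q=g^p\rest N^q$,
and let $h(N,g)=g$. The pointwise maximum of the functions occurring in
$Y\cup\{q\}$, together with $N^q$, is a common extension.

For $\UM$, let $O$ require $N=N^p$ and $T\cap2^{N^q}=T^p\cap2^{N^q}$. Choose a
dense set $\{c_j:j<\omega\}\subseteq2^\omega$ disjoint from $[T]$ for all
$(N,T)\in C$, and put
\[h(N,T)(j)=\min\{l:c_j\rest l\notin T\}.\]
If $h[Y]$ is bounded, then no $c_j$ is a branch of the union $T'$ of the trees
occurring in $Y$. So $(N^q,T^q\cup T')$ is a condition, and it is a common
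extension.
\medskip

\noindent(2)\quad Let $f$ be a witness for $\BA(\bbP)$ as in
\ref{mildbasic}(2). We use only conditions $(p,\dot q)$ with
$\forces\dot q\in\dot\bbQ$. Let $f'(p,\dot q)$ record $f(p)$ and all
$f(\lbv\dot q(i)=j\rbv)$. Suppose that $u\mapsto f'(p_u,\dot q_u)$ is
continuous, and work in $\bV[G]$ for a generic $G\subseteq\bbP$. There
$\{u:p_u\in G\}$ is $\tau$--open and $u\mapsto q_u$ is $\tau$--continuous. It
suffices to show that $\bbQ$ forces $\{u:q_u\in\Gamma\}$ to be $\tau$--open.

Let $u_0\in E$ and $q\le q_{u_0}$. Take $O$ and $h$ for $C=\{q_u:u\in E\}$,
$q_{u_0}$ and $q$. By \ref{locbdd} there is a set $W=W(u_0,A,n)$ on which
$u\mapsto h(q_u)$ is bounded. Shrinking $W$, we may also assume that
$q_u\in O$ for $u\in W$. Then some extension of $q$ is below every $q_u$,
$u\in W$. A density argument finishes the proof.
\end{proof}

\begin{theorem}
\label{nocover}
A mild forcing forces that $2^\omega\cap\bV$ is not covered by countably many
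thin sets.
\end{theorem}

\begin{proof}
Let $f$ be a witness, and suppose that $p$ forces that the thin sets
$\dot K_i$, $i<\omega$, cover $2^\omega\cap\bV$. For each $x\in2^\omega$
choose $p_x\le p$ and $i_x$ with $p_x\forces x\in\dot K_{i_x}$. Blumberg's
theorem, in the form proved in \cite{BG}, says that every real function on a
metrizable Baire space is continuous when restricted to some dense set. As
$\omega\times\omega^\omega$ embeds into the reals, there is a countable dense
$D\subseteq2^\omega$ such that the restriction of $x\mapsto(i_x,f(p_x))$ to
$D$ is continuous.

There is an isometry $\pi$ with $\pi[E]\subseteq D$. Indeed, enumerate $D$,
and let $d_t$ be its first member extending $t\in2^{<\omega}$. Recursively,
let $\pi(s\conc0)=d_{\pi(s)}\rest(|s|+1)$, and let $\pi(s\conc1)$ be the other
successor of $\pi(s)$. Then $\pi$ sends $s\conc00\cdots$ to $d_{\pi(s)}$.

Let $x\in D$ be the image of $\emptyset\in E$, and let $G\ni p_x$ be generic.
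By mildness, the set
\[\{u\in E:p_{\pi(u)}\in G\mbox{ and }i_{\pi(u)}=i_x\}\]
is $\tau$--open. It contains $\emptyset$, so it includes some
$E\cap K(A,n)$. Then $\pi[E\cap K(A,n)]\subseteq K_{i_x}$. Taking closures
gives $\pi[K(A,n)]\subseteq K_{i_x}$, a contradiction.
\end{proof}

\begin{theorem}
\label{main1}
Let $\bbP$ be one of the following:
\begin{enumerate}
\item[(a)] the forcing notion of \cite[\S 7]{Sh} or, more generally, a ccc
union of an $\omega_1$--chain of mild complete subforcings;
\item[(b)] an FS iteration, of any length, in which each iterand is $\bbD$ or
$\UM$.
\end{enumerate}
Then $\bbP$ forces that $2^\omega\cap\bV$ is not covered by countably many
thin sets. Consequently, it forces that there is no $\bV$--generic filter for
the Borel iterably sweet forcing $\Qth$, and none for $\Qsc$.
\end{theorem}

\begin{proof}
A cover is coded by a real, and thinness is absolute. By \ref{nocover} and
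\ref{cover}, it is enough to show that every name for a real is equivalent to
a name over a mild complete subforcing.

(a)\quad For a ccc union of an $\omega_1$--chain this is clear. Shelah's
forcing is ccc and is the union of an $\omega_1$--chain. The members of that
chain are built from the trivial forcing by compositions with $\UM$ (or
$\bbD$), amalgamations and unions of countable chains. They are mild by
\ref{mildbasic} and \ref{compose}.

(b)\quad For a set $S$ of coordinates, let $\bbP^S$ be the iteration defined
in the same way on $S$ and trivial elsewhere. We use two standard facts on FS
iterations of Souslin ccc forcings (see \cite{JS}). First, $\bbP^S$ is a
complete subforcing of $\bbP$. This goes by induction on the length. At
successor steps, maximality of a countable antichain is absolute. At limit
steps, the restrictions of a predense set to initial segments are predense.
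Second, by induction and the ccc, every condition and every name for a real is
equivalent to one over $\bbP^S$ for some countable $S$. For such $S$, the
forcing $\bbP^S$ is an iteration of countable length, so it is mild by
\ref{mildbasic} and \ref{compose}.
\end{proof}

Thus both questions in \cite[Problem 3.15]{RS} have a positive answer, and
\cite[Problem 2.10]{RS} has a negative one.

\begin{corollary}
It is consistent that the additivity of the meager ideal is
$2^{\aleph_0}=\aleph_2$, while ${\rm MA}_{\aleph_1}$ fails for a Borel
iterably sweet forcing.
\end{corollary}

\begin{proof}
Iterate $\bbD$ with finite supports $\omega_2$ times over a model of CH. By
the proof of \ref{cover}, ${\rm MA}_{\aleph_1}(\Qth)$ would cover the
$\aleph_1$ ground model reals by countably many thin sets, contrary to
\ref{main1}.
\end{proof}

One might hope to choose the families in the counting theorems of \cite{RS}
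to be $G_\delta$, at least when the given ccc forcing is sweet. This is
impossible.

\begin{proposition}
\label{universal}
Let $\cS$ be the family of all trees $S\subseteq\omega^{<\omega}$ with $[S]$
countable. The iterably sweet forcing $\bbQ^\cS$ adds a $\bV$--generic filter
for $\QT$, for every nonempty sw--closed $G_\delta$ family $\cT\in\bV$ of
subtrees of $2^{<\omega}$.
\end{proposition}

\begin{proof}
First we check that $\bigcup\cC\in\cT$ for every nonempty countable compact
$\cC\subseteq\cT$, by induction on the Cantor--Bendixson rank. Splitting $\cC$
into finitely many clopen parts, we may assume that its last nonempty
derivative is $\{T\}$. The set $\cC_n$ of members of $\cC$ which agree with
$T$ at level $n$ but not at level $n+1$ is compact and has smaller rank. So
$T\cup\bigcup\cC_n\in\cT$, and the last clause of \ref{sw} applies.

Since $\cT$ is Polish, there is a continuous open surjection
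$\psi:\omega^\omega\to\cT$ (see \cite[7.14]{Ke}). For $S\in\cS$ put
$\Phi(S)=\bigcup_{x\in[S]}\psi(x)\in\cT$. Given a generic
$G\subseteq\bbQ^\cS$, let $T^*=\bigcup\{\Phi(S):(N,S)\in G\}$ and
\[H=\{(M,T)\in(\QT)^\bV:T\subseteq T^*,\ T\cap2^M=T^*\cap2^M\}.\]
This is a filter. Let $D\in\bV$ be dense in $\QT$ and let $(N,S)\in\bbQ^\cS$.
Put $O=\{x:x\rest N\in S\}$. The open set $\psi[O]$ includes the compact set
$\psi[[S]]$. So for some $M$ it contains every member of $\cT$ which agrees at
level $M$ with some $\psi(x)$, $x\in[S]$.

Take $(M',T')\in D$ below $(M,\Phi(S))$. For $x\in[S]$, the nodes of $T'$
comparable with a member of $\psi(x)\cap2^M$ form a tree in $\psi[O]$. There
are finitely many such trees, and their union is $T'$. For each of them add to
$S$ a branch from $O$ which $\psi$ maps to it. We get $S'\in\cS$ with
$S'\cap\omega^N=S\cap\omega^N$ and $\Phi(S')=T'$. By continuity and
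compactness there is $N'\ge N$ such that $\psi(y)\cap2^{M'}\subseteq T'$
whenever $y\rest N'\in S'$. Then $(N',S')$ extends $(N,S)$ and forces
$(M',T')\in H$.
\end{proof}

\begin{problem}
Is there a topologically sweet forcing which adds generic objects for all
Souslin iterably sweet forcing notions of the ground model?
\end{problem}

\section{Only Cohen quotients stay sweet}
In this section we prove the converse of Theorem \ref{overcohen}. We start by
restating topological sweetness in Boolean terms. Parts (1)--(3) of Lemma
\ref{base} are essentially contained in
\cite[Lemma 1.3, Propositions 4.3--4.5]{RS}.

\begin{definition}
Let $\BB$ be a complete Boolean algebra. Let $\cU$ be a countable family of
upward closed subsets of $\BB^+$ which covers $\BB^+$ and is closed under
finite intersections. A {\em neighbourhood\/} of $b\in\BB^+$ is a member of
$\cU$ containing $b$. We write $b_n\to b$ if each neighbourhood of $b$ contains
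almost all $b_n$. The family $\cU$ is a {\em sweet base\/} if
\begin{enumerate}
\item[(S)] whenever $b_n\to b\in U\in\cU$, there is an infinite
$A\subseteq\omega$ with $b\wedge\bigwedge_{n\in A}b_n\in U$.
\end{enumerate}
\end{definition}

Note that $b_n\to b$ implies $b_n\to c$ for every nonzero $c\le b$.

\begin{lemma}
\label{base}
\begin{enumerate}
\item If $\bbP$ is topologically sweet, then $\BA(\bbP)$ has a sweet base. If
$\BB$ has a sweet base, then $\BB^+$ is topologically sweet.
\end{enumerate}
Now let $\cU$ be a sweet base for $\BB$.
\begin{enumerate}
\item[(2)] All complete subalgebras of $\BB$, and all $\BB\rest b$ for
$b\neq0$, have sweet bases.
\item[(3)] If $b\in U\in\cU$, then $b$ has a neighbourhood $U'$ such that
$v\wedge v'\in U$ for all $v,v'\in U'$.
\item[(4)] If $a$ lies in every neighbourhood of $b$, then $b\le a$.
\item[(5)] $\BB$ is ccc and $|\BB|\le2^{\aleph_0}$.
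\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad For a basic open $W\subseteq\bbP$, let $W^\uparrow$ be its upward
closure in $\BA(\bbP)$. Let $\cU$ consist of the finite intersections of such
sets. Suppose that $b_n\to b\in W^\uparrow$, and pick $q\in W$ below $b$. If
$\langle W_k:k<\omega\rangle$ is a decreasing base at $q$, then $b$ lies in
every $W_k^\uparrow$. So there are $n_0<n_1<\cdots$ and $p_k\in W_k$ with
$p_k\le b_{n_k}$. By \ref{topsweet}, some $r\in W$ is below $q$ and below
infinitely many $p_k$. This gives (S) for $W^\uparrow$. For a finite
intersection, pass to subsequences successively. Conversely, if $\cU$ is a
sweet base, then $\cU\cup\{\{1\}\}$ generates a topology as in \ref{topsweet}.
\medskip

\noindent(2)\quad Take the traces of the members of $\cU$.
\medskip

\noindent(3)\quad Otherwise there are $v_n\to b$ and $v'_n\to b$ with
$v_n\wedge v'_n\notin U$ for all $n$. Choose an infinite $A$ with
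$c=b\wedge\bigwedge_{n\in A}v_n\in U$. Applying (S) to $c$ and
$\langle v'_n:n\in A\rangle$ gives a contradiction.
\medskip

\noindent(4)\quad If $b-a\ne0$, then the constant sequence with value $a$
converges to $b-a$, contrary to (S).
\medskip

\noindent(5)\quad By (3) the algebra is $\sigma$--linked. By (4), each
$b\in\BB^+$ is determined by its set of neighbourhoods.
\end{proof}

In the next two lemmas $\BB$ has a fixed sweet base $\cU$. The first one
follows the usual proof of the Birkhoff--Kakutani metrization theorem.

\begin{lemma}
\label{norm}
For every $b\in\BB^+$ there is a monotone, finitely subadditive function
$\|\cdot\|:\BB\to[0,1]$, with $\|0\|=0$, such that:
\begin{enumerate}
\item[(N1)] for each $\varepsilon>0$, $b$ has a neighbourhood $U$ with
$\|{-v}\|\le\varepsilon$ for all $v\in U$;
\item[(N2)] if $\|a\|=0$, then $a\wedge b=0$;
\item[(N3)] if $\|a_j\|\to0$, then there is an infinite $A\subseteq\omega$
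with $\lim_n\|\bigvee_{j\in A\setminus n}a_j\|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0=\BB$. By \ref{base}(3), choose a base $U_1\supseteq U_2\supseteq
\cdots$ of neighbourhoods of $b$ such that $v\wedge v'\in U_k$ for all
$v,v'\in U_{k+1}$. Define
\[\|a\|=\inf\Big\{\sum_{j<r}2^{-k_j}:r<\omega,\ a\le\bigvee_{j<r}a_j,\
-a_j\in U_{k_j}\Big\}.\]
This function is monotone and subadditive, and $-a\in U_k$ implies
$\|a\|\le2^{-k}$. So (N1) holds.

Conversely, $\|a\|<2^{-k}$ implies $-a\in U_k$. To see this, take a cover of
$a$ with sum less than $2^{-k}$. Two terms with the same index $l$ can be
replaced by their join, with index $l-1$, without changing the sum. So we may
assume that the indices are distinct. They all exceed $k$. Joining the terms
from the largest index downwards now gives $-a\in U_k$.

With \ref{base}(4) this yields (N2). It also shows that $\|a_j\|\to0$ implies
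$-a_j\to b$. By (S) there are then infinite sets
$A_1\supseteq A_2\supseteq\cdots$ with $\|\bigvee_{j\in A_k}a_j\|\le2^{-k}$.
Any infinite pseudo-intersection of them witnesses (N3).
\end{proof}

\begin{lemma}
\label{select}
If $\BB$ has no countable dense subset, then some $b\in\BB^+$ has the
following property. For every neighbourhood $U$ of $b$ and all names
$\dot L_n$, $n<\omega$, for infinite subsets of $\omega$, there are
$v_i\in U$, $i<\omega$, such that
\[\forces(\forall n)(\exists^\infty i\in\dot L_n)(v_i\notin\Gamma).\]
\end{lemma}

\begin{proof}
Call $U\in\cU$ {\em deep\/} if it contains a decreasing sequence with meet
$0$. If all neighbourhoods of some $b$ are deep, then this $b$ works, with
$\langle v_i:i<\omega\rangle$ such a sequence. So assume that the family
$\cU'$ of those members of $\cU$ which are not deep covers $\BB^+$.

The nonzero elements of the form $\bigwedge U$, $U\in\cU$, are not dense.
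Choose $b\neq0$ with none of them below it. Let $U\ni b$ and the names
$\dot L_n$ be given. Then $\bigwedge U=0$. By the ccc there are $w_j\in U$,
$j<\omega$, with meet $0$. We list each of them infinitely often.

For fixed $n,m$, the values $\lbv\dot L_n\cap[m,l)=\emptyset\rbv$ decrease to
$0$ as $l\to\infty$, so they eventually leave any given $U'\in\cU'$. Hence we
can choose pairwise disjoint finite intervals $I(U',n,j)$, for $U'\in\cU'$ and
$n,j<\omega$, such that
\[\lbv\dot L_n\cap I(U',n,j)=\emptyset\rbv\notin U'.\]
Let $I_j=\bigcup_{U',n}I(U',n,j)$. The value
$\lbv\dot L_n\cap I_j=\emptyset\rbv$ lies in no member of $\cU'$, so it is
$0$. Put $v_i=w_j$ for $i\in I_j$, and $v_i=1$ for the remaining $i$. It is
forced that $w_j\notin\Gamma$ for infinitely many $j$, and that each
$\dot L_n$ meets each $I_j$.
\end{proof}

The next lemma lets us rule out all topologies in an extension at once.

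\begin{lemma}
\label{test}
Let $\cT\in\bV$ be a family of trees, and let $\bbS=\QT$ and
$X=\{x:T_x\in\cT\}$ be computed in $\bV$. Suppose that in $\bV[G]$ the forcing
$\bbS$ is equivalent to a topologically sweet one. Then in $\bV[G]$ there is a
second countable topology on $X$, refining the usual one, such that every
convergent sequence has infinitely many terms in a single $[T]$, $T\in\cT$.
\end{lemma}

\begin{proof}
Work in $\bV[G]$, and let $\cU$ be a sweet base for $\BA(\bbS)$. Let $\dot T$
name the union of the trees in the $\bbS$--generic filter. For $x\in X$ let
$b_x=\lbv x\in[\dot T]\rbv$. It is nonzero, as $(0,T_x)\le b_x$. Add the sets
$\{x:b_x\in U\}$, $U\in\cU$, to the usual topology of $X$. If $y_n\to x$ in
the new topology, then $b_{y_n}\to b_x$. By (S), some $(N,T)\in\bbS$ is below
infinitely many $b_{y_n}$. These $y_n$ are in $[T]$, since if
$y\rest l\notin T$, then $(N+l,T)$ forces $y\notin[\dot T]$.
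\end{proof}

We now distinguish two cases, according to whether a dominating real is added.
The first uses counting, in the spirit of \cite[Theorem 3.9]{RS}.

\begin{proposition}
\label{dom}
Suppose that $\BB$ is a complete ccc algebra, $|\BB|\le2^{\aleph_0}$, and
$b\in\BB^+$ forces that there is a dominating real over $\bV$. Then there is
an sw--closed family $\cT$ such that $b$ forces that $(\QT)^\bV$ is not
equivalent to a topologically sweet forcing.
\end{proposition}

\begin{proof}
There are at most $2^{\aleph_0}$ pairs consisting of a condition and a nice
name for a code of an $F_\sigma$ set. So we can choose $X\subseteq2^\omega$
such that it is forced that $X\ne F\cap\bV$ for every $F_\sigma$ set $F$. Let
$\cT$ be the family of trees $T$ with $[T]\subseteq X$. It is sw--closed by
\eqref{branches}.

Let $G\ni b$ be generic and let $d\in\bV[G]$ be dominating. Suppose that $X$
has a topology as in \ref{test}. For $Z\subseteq X$, let $\overline Z$ be the
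usual closure of $Z$ in $2^\omega$. Some $x\in X$ has no basic neighbourhood
$Z$ with $\overline Z\cap\bV\subseteq X$, for otherwise $X$ would be the trace
on $\bV$ of an $F_\sigma$ set. Choose a decreasing base
$\langle Z_k:k<\omega\rangle$ at this $x$, and points
$z_k\in(\overline{Z_k}\cap\bV)\setminus X$. They differ from $x$ and converge
to $x$ in $2^\omega$. Passing to a subsequence, we may assume that they are
distinct.

By the ccc there is a sequence $\langle\zeta_j:j<\omega\rangle\in\bV$ of
points of $2^\omega\setminus X$ which lists all $z_k$, say $z_k=\zeta_{j_k}$.
Pick $y_k\in Z_k$ with $y_k\rest d(j_k)=z_k\rest d(j_k)$. Then $y_k\to x$ in
the topology of $X$. For $T\in\cT$, the function
$j\mapsto\min\{l:\zeta_j\rest l\notin T\}$ is in $\bV$, so $d$ eventually
dominates it. Hence $y_k\notin[T]$ for almost all $k$, a contradiction.
\end{proof}

In the second case the family of trees is built from the algebra itself.

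\begin{proposition}
\label{nodom}
Suppose that $\BB$ has a sweet base, has no countable dense subset, and forces
that there is no dominating real over $\bV$. Then there are $b\in\BB^+$ and a
family $\cT$ of trees such that $\QT$ is topologically sweet, but $b$ forces
that $(\QT)^\bV$ is not equivalent to a topologically sweet forcing.
\end{proposition}

\begin{proof}
Take $b$ from \ref{select}, and $\|\cdot\|$ from \ref{norm} for this $b$. Let
$\cA$ be the set of all $a:\omega^{<\omega}\to\BB$ such that
$\|a(s)\|\le2^{-|s|}$ for every $s$. As $|\cA|\le2^{\aleph_0}$, there is a
surjection $x\mapsto a_x$ from $\omega^\omega$ onto $\cA$ such that $a_x$
depends only on the sequence of parities of $x$. Then each set
$X_a=\{x:a_x=a\}$ is cofinal in $\omega^\omega$.

For a tree $T$, $x\in\omega^\omega$ and $m<\omega$, define
\begin{align*}
e(T,x,m)&=\bigvee\{a_x(s):s=(x\rest k)\conc i\in T,\ k\ge m,\ i\ne x(k)\},\\
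\varphi_m(T)&=\sup\{\|e(T,x,m)\|:x\in\omega^\omega\}.
\end{align*}
Let $\cT$ be the family of trees $T$ such that $[T]$ is countable and
$\lim_m\varphi_m(T)=0$. The join defining $e(T_y,x,m)$ has at most one term,
so $\varphi_m(T_y)\le2^{-m}$. Thus $T_y\in\cT$ for all $y\in\omega^\omega$.

\begin{claim}
$\QT$ is topologically sweet.
\end{claim}

\begin{proof}[Proof of the Claim]
Use the topology generated by the sets which fix $N$ and a finite level of
$T$, together with the sets $\{(N,T):\varphi_m(T)<r\}$ for $m<\omega$ and
rational $r$. Suppose that $p_j\to(N,T)$, $(N',T')\le(N,T)$, and $W$ is a
neighbourhood of $(N',T')$. There are $l\ge N'$ and a rational $\varepsilon>0$
such that $(N',T'')\in W$ whenever $T''\in\cT$ and
\begin{equation}
\label{inW}
T''\cap\omega^l=T'\cap\omega^l,\qquad
\varphi_m(T'')\le\varphi_m(T')+\varepsilon\quad\mbox{for all }m.
\end{equation}
Choose $l\le m_0<m_1<\cdots$ with $\varphi_{m_j}(T)<\varepsilon2^{-j-1}$.
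Passing to a subsequence, we may assume that $p_j=(N,T_j)$, where
\[T_j\cap\omega^{m_j}=T\cap\omega^{m_j}\quad\mbox{and}\quad
\varphi_{m_j}(T_j)<\varepsilon2^{-j-1}.\]
Put $e_{j,x}=e(T_j,x,m_j)$. Apply (N3) successively to the countably many
$x\in[T]$, and diagonalize. We get an infinite $A\subseteq\omega$ such that
\[\lim_n\Big\|\bigvee_{j\in A\setminus n}e_{j,x}\Big\|=0\]
for all $x\in[T]$. The same holds for $x\notin[T]$, since then
$x\rest m_j\notin T_j$, and so $e_{j,x}=0$, for all large $j$. Splitting a join
into a finite part and a tail, we conclude that
\[\Big\|\bigvee_{j\in A\setminus n}e_{j,x}\Big\|\le
\sum_{j\ge n}\varepsilon2^{-j-1}=\varepsilon2^{-n}
\quad\mbox{for all $x$ and $n$.}\]

Let $T''=T'\cup\bigcup_{j\in A}T_j$. By \eqref{branches} it is a tree with
countably many branches, and it agrees with $T'$ at level $l$. Every node of
$T_j\setminus T'$ is longer than $m_j$. Hence, for all $x,m,n$,
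\[e(T'',x,m)\le e(T',x,m)\vee\bigvee_{j<n}e(T_j,x,m)\vee
\bigvee_{j\in A\setminus n}e_{j,x},\]
and therefore
\[\varphi_m(T'')\le\varphi_m(T')+\sum_{j<n}\varphi_m(T_j)+\varepsilon2^{-n}.\]
Letting $m\to\infty$ and then $n\to\infty$ shows that $T''\in\cT$. Taking
$n=0$ gives \eqref{inW}. So $(N',T'')\in W$, and this condition extends
$(N',T')$ and all $p_j$, $j\in A$.
\end{proof}

By \ref{test}, the next claim completes the proof.

\begin{claim}
The condition $b$ forces that $\omega^\omega\cap\bV$ has no topology as in
\ref{test}.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that a nonzero $c\le b$ forces that $\{\dot Z_n:n<\omega\}$ is a base
of such a topology. Let $\dot S_n$ name the set of finite initial segments of
members of $\dot Z_n$. For $t\in\omega^{<\omega}$, let $\dot L_{n,t}$ name
$\{i:t\conc i\in\dot S_n\}$ if this set is infinite, and $\omega$ otherwise.

For each $t$, apply \ref{select} to the names $\dot L_{n,t}$, $n<\omega$, and
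to a neighbourhood given by (N1) for $\varepsilon=2^{-|t|-1}$. Let
$a(t\conc i)$ be the complement of the resulting $v_i$, and let
$a(\langle\rangle)=0$. Then $a\in\cA$ and
\begin{equation}
\label{hit}
\forces(\forall n,t)(\exists^\infty i\in\dot L_{n,t})
(a(t\conc i)\in\Gamma).
\end{equation}

Work in $\bV[G]$, where $c\in G$. For $n$ and $t$, let $B_{n,t}$ be the set of
those $x\in Z_n$ extending $t$ such that, for every $k\ge|t|$, the node
$x\rest k$ has finitely many immediate successors in $S_n$. Each $B_{n,t}$ is
bounded. The ground model set $X_a$ is cofinal in $\omega^\omega\cap\bV$, and
there is no dominating real. So some $x\in X_a$ lies in no $B_{n,t}$.

If $x\in Z_n$, then for infinitely many $k$ the node $x\rest k$ has infinitely
many immediate successors in $S_n$. By \eqref{hit} we can therefore choose a
sequence $y_j\to x$, in the given topology, and numbers $k_j\ge j$ such that
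\[y_j\rest k_j=x\rest k_j,\qquad y_j(k_j)\ne x(k_j),\qquad
a(y_j\rest(k_j+1))\in G.\]
Some $T\in\cT$ has $y_j\in[T]$ for infinitely many $j$. As $a_x=a$, it follows
that $e(T,x,m)\in G$ for every $m$. This sequence belongs to $\bV$, so its meet
$e$ is in $G$. But $\|e\|\le\inf_m\varphi_m(T)=0$, so $e\wedge b=0$ by (N2).
This contradicts $b\in G$.
\end{proof}
\end{proof}

\begin{theorem}
\label{main2}
Let $\bbQ$ be a complete subforcing of the completion of some topologically
sweet forcing. The following are equivalent.
\begin{enumerate}
\item[(a)] $\BA(\bbQ)$ has a countable dense subset.
\item[(b)] Whenever $\bbP$ is topologically sweet and $\bbQ$ is a complete
subforcing of $\BA(\bbP)$, $\bbQ$ forces that $(\bbP:\bbQ)$ is equivalent to a
topologically sweet forcing.
\item[(c)] For every topologically sweet $\bbS\in\bV$, $\bbQ$ forces that
$\bbS$ is equivalent to a topologically sweet forcing.
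\end{enumerate}
In particular, an atomless $\bbQ$ satisfies {\rm(b)} exactly when it is
equivalent to Cohen forcing. If no algebra $\BA(\bbQ)\rest b$, $b\ne0$, has a
countable dense subset, then there are counterexamples to {\rm(b)} and
{\rm(c)} whose failure is forced by every condition.
\end{theorem}

\begin{proof}
By \ref{base}, the algebra $\BB=\BA(\bbQ)$ has a sweet base.

(a)$\Rightarrow$(b)\quad For densely many $b\in\BB^+$, either $b$ is an atom
or $\BB\rest b$ is the Cohen algebra. The forcing $(\BA(\bbP)\rest b)^+$ is
topologically sweet by \ref{base}. Its quotient over $\BB\rest b$ is forced by
$b$ to be equivalent to $(\bbP:\bbQ)$. For an atom there is nothing more to
prove, and in the other case \ref{overcohen} applies.

(b)$\Rightarrow$(c)\quad The product $\bbP=\BB^+\times\bbS$ is topologically
sweet in the product topology: apply \ref{topsweet} to one coordinate and then
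to the other. If $G$ is the generic ultrafilter on $\BB$, then the quotient is
$G\times\bbS$, which is equivalent to $\bbS$.

(c)$\Rightarrow$(a)\quad Suppose that (a) fails. If some condition forces that
there is a dominating real, use \ref{dom}, together with \ref{base}(5) and
\ref{swsweet}. Otherwise use \ref{nodom}.

For the last assertion, apply the previous paragraph to every $\BB\rest b$. We
get a countable maximal antichain of conditions $b_i$, and topologically sweet
forcings $\bbS_i$, such that $b_i$ forces that $\BA(\bbS_i)$ has no sweet base.
Let $\bbS$ be the disjoint union of the $\bbS_i$ with a new weakest condition.
It is topologically sweet in the sum topology. By \ref{base}(2), every
condition forces that $\BA(\bbS)$ has no sweet base. So $\bbS$ and
$\BB^+\times\bbS$ are as required.
\end{proof}

\end{document}
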